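\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\triangleright}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\val}{\mathit{val}}
\newcommand{\dom}{\mathit{dom}}

\title{Strong normalization of unrestricted cut elimination\\
for display and hypersequent calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the termination problem for Belnap's cut elimination
procedure when a cut may be moved into either premise and
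\emph{through other cuts}. The strong normalization theorems of
Wansing and of Dawson \& Gor\'e forbid such crossings.

We prove that, in every proper display calculus, the unrestricted
procedure is strongly normalizing if principal cuts are reduced
schematically, and that schematic reductions always exist. The
normalization proof also applies to hypersequent calculi. It does not
interpret the connectives, and it is arithmetical when finitely many
reductions are involved.

We also show that the hypothesis cannot be dropped: with all the
principal reductions that Belnap's condition C8 allows, classical
display logic has an infinite reduction starting from three cuts.
\end{abstract}

\noindent\textbf{Keywords:} display logic, hypersequents, cut
elimination, strong normalization.

\section{Introduction}

Belnap \cite{Bel} showed that cut elimination can be proved once for
all the calculi that satisfy eight conditions, C1 to C8. Such calculi
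have since been given for modal and tense logics (Wansing \cite{Wan2},
Kracht \cite{Kra}), for substructural logics (Gor\'e \cite{Gor}) and
for many logics of distributive lattice expansions (Greco et al.\
\cite{Gre}). His procedure has two kinds of steps. A \emph{parametric}
step moves a cut up to the places where its formula was introduced. A
\emph{principal} step replaces a cut whose formula has just been
introduced on both sides by cuts on subformulas.

Wansing \cite{Wan1,Wan2} gave a strong normalization theorem for this
procedure. Dawson \& Gor\'e \cite{DG} gave a different proof, which
they checked by machine. In both works a parametric step is forbidden
when the formula has to be traced through another cut. This is a real
restriction: cuts have to cross if cut elimination is to simulate
$\beta$-reduction (see \cite{UB,KL}). We consider here the question
that these results leave open: does the procedure still terminate when
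the restriction is removed?

For the classical sequent calculus the answer is known to be positive.
Urban \& Bierman \cite{UB} proved it with the symmetric candidates of
Barbanera \& Berardi \cite{BB}. For the
$\overline{\lambda}\mu\tilde{\mu}$-calculus of Curien \& Herbelin
\cite{CH}, there is a proof by candidates due to Polonovski \cite{Pol}
and an arithmetical one due to David \& Nour \cite{DN}. Each of these
results concerns a fixed set of connectives with fixed reductions.

In general, the answer depends on how C8 is read. This condition asks
for a suitable derivation for each principal cut, and the theorem of
\cite{DG} accepts any such derivation. We show that, once cuts may
cross, this freedom gives an infinite reduction in classical logic
(theorem \ref{loop}). On the other hand, if the derivation is the
instance of a scheme that does not look inside the contexts, every
reduction terminates, whatever the connectives and the structural
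rules are (theorem \ref{main}). Belnap's conditions imply that such
schemes exist. The positive result also covers commutative
hypersequent calculi, such as Avron's calculus for G\"odel logic
\cite{Avr} and those of \cite{CGT,CST}. We know of no earlier general
theorem of this kind for them.

The proof represents derivations in a $\mu\tilde{\mu}$-calculus with
arbitrary principal reductions. To normalize this calculus we use a
technique of \cite{DN}: substitutions are nested with alternating
sides, and the induction is on the terms as they were before
substitution. We isolate that induction as a termination result for
labelled trees. The reduction on trees is a variant of Clairambault's
reduction of skeletons \cite{Cla}, which is related to Coquand's
debates \cite{Coq}.

Section 2 defines the calculi and their reductions. Section 3
normalizes the term calculus, and section 4 transfers the result to
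derivations. Section 5 contains the counter-example and some
questions.

\section{The calculi}

\subsection{Display calculi}

\subsubsection{The rules}

Formulas are built from infinitely many atoms with arbitrary
connectives. The \emph{rank} of a formula is its number of symbols.
Structures are built from formulas with structural connectives, each
argument place of which is declared monotone or antitone. A sequent is
a pair $X\vdash Y$ of structures. Every occurrence in a sequent has a
\emph{sign}: $X$ has sign $+$, $Y$ has sign $-$, and the sign changes
under an antitone argument place.

A rule is written with formulas and structure variables, and it has
finitely many premises, possibly none. Its instances, called
\emph{inferences}, are obtained by substituting arbitrary structures
for the variables. A rule that is usually written with letters for
formulas is regarded as a family of rules.

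\begin{definition}\label{calc}
A \emph{display calculus} consists of axioms $A\vdash A$ for some
formulas $A$, of the cut rule
$$\frac{X\vdash A\qquad A\vdash Y}{X\vdash Y}$$
and of \emph{structural} and \emph{logical} rules that satisfy the
following conditions.
\begin{itemize}
\item[(R1)] Every variable of a rule occurs exactly once in its
conclusion.
\item[(R2)] A structural rule contains no formula. The conclusion of a
logical rule contains exactly one formula, called \emph{principal},
which is not an atom. The formulas of its premises, called
\emph{auxiliary}, are proper subformulas of the principal one.
\item[(R3)] All the occurrences of a variable in a rule have the same
sign. A principal formula is a whole side of the conclusion.
\end{itemize}
The calculus is \emph{proper} if the next condition also holds.
\begin{itemize}
\item[(C8)] If two logical inferences have conclusions $X\vdash A$ and
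$A\vdash Y$, with $A$ principal in both, then $X\vdash Y$ can be
derived from their premises with cuts only on proper subformulas of
$A$.
\end{itemize}
\end{definition}

Conditions (R1) to (R3) are C1 to C7 in their usual schematic form,
where only an axiom introduces two formulas at once (see remark
\ref{two}).

In an inference, an occurrence of a formula that lies in a premise,
inside the instance of a variable, has a \emph{successor}: the
corresponding occurrence in the conclusion. It is unique by (R1).
Auxiliary formulas and cut formulas have no successor. The
\emph{ancestors} of an occurrence are the occurrences that lead to it
by zero or more successor steps. They all have its sign.

A premise of a cut is \emph{ready} if it is the conclusion of a
logical inference whose principal formula is the cut formula. We use
the same word for the derivation of that premise.

\subsubsection{The reduction rules}

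Consider a cut between derivations $\cD$ of $X\vdash A$ and $\cE$ of
$A\vdash Y$. Say that the ancestors of the cut formula in $\cD$ are
\emph{marked}. For each subderivation $\cF$ of $\cD$ we define a
derivation $\cF\{\cE\}$. Its conclusion is that of $\cF$, with $Y$ in
place of every marked occurrence. The $\cF_i$ are the immediate
subderivations of $\cF$.
\begin{enumerate}
\item If $\cF$ is an axiom, $\cF\{\cE\}$ is $\cE$ when the axiom
contains a marked occurrence, and $\cF$ when it does not.
\item If $\cF$ ends with a logical inference whose principal formula
is marked, apply the same rule to the $\cF_i\{\cE\}$ and cut the
result with $\cE$.
\item In all other cases, \emph{including when $\cF$ ends with a cut},
apply the last rule of $\cF$ to the $\cF_i\{\cE\}$.
\end{enumerate}
The derivation $\cE\{\cD\}$ is defined symmetrically.

\begin{definition}\label{scheme}
Take two logical rules, written with disjoint variables, that have the
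same principal formula $A$ with opposite signs. A \emph{scheme} for
them is a derivation of the conclusion of the cut between them, in
which the variables are treated as structural constants, the premises
of the two rules may be used any number of times as hypotheses, and
all cuts are on proper subformulas of $A$.
\end{definition}

\begin{definition}\label{red}
We write $\cF\tr\cF'$ if $\cF'$ results from $\cF$ by applying one of
the following steps to any cut of $\cF$. Let $\cD$ and $\cE$ be the
derivations of its premises.
\begin{itemize}
\item \emph{Left step}: if $\cD$ is not ready, replace the cut by
$\cD\{\cE\}$.
\item \emph{Right step}: if $\cE$ is not ready, replace the cut by
$\cE\{\cD\}$.
\item \emph{Principal step}: if both are ready, replace the cut by the
corresponding instance of any scheme for their last rules. The
immediate subderivations of $\cD$ and $\cE$ are put above the
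hypotheses.
\end{itemize}
\end{definition}

\begin{remark}
Left and right steps are the parametric steps. They include the
removal of a cut with an axiom. If $\cD$ is ready, $\cD\{\cE\}$ is the
cut we started from, so their side condition only excludes a step that
does nothing.
\end{remark}

\subsection{Hypersequent calculi}

\subsubsection{The rules}

A \emph{component} is a finite multiset of signed formulas, the sign
telling on which side of the sequent a formula stands. A
\emph{hypersequent} is a finite multiset of components, separated by
bars. Rules are written with signed formulas, variables
$\Gamma,\Delta,\dots$ for multisets of signed formulas, and variables
$G,H,\dots$ for hypersequents.

A \emph{hypersequent calculus} has axioms with the single component
$A^+,A^-$, the rules of cut, external weakening and external
contraction
$$\frac{G\mid\Gamma,A^-\qquad H\mid\Delta,A^+}{G\mid H\mid\Gamma,\Delta}
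\qquad\qquad\frac{G}{G\mid H}
\qquad\qquad\frac{G\mid H\mid H}{G\mid H}$$
and any further structural and logical rules that satisfy (R1), (R2)
and the following condition.
\begin{itemize}
\item[(R3$'$)] Some hypersequent variable $G$ occurs exactly once in
each premise and in the conclusion.
\end{itemize}
The two external rules count as structural. Successors, ancestors,
ready premises and schemes are defined as before.

\subsubsection{The reduction rules}

Let $\cE$ derive $H\mid\Delta,A^+$. The conclusion of $\cF\{\cE\}$ is
now that of $\cF$, with $\Delta$ in place of every marked occurrence
and with $H$ added. We keep clauses 1 to 3 and deal with $H$ as
follows.
\begin{itemize}
\item Below an axiom with no marked occurrence, $H$ is added by
external weakening.
\item In a structural or logical inference, $H$ joins the instance of
the variable $G$ of (R3$'$).
\item Below each cut given by clause 2 or 3, the two copies of $H$ are
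merged by external contraction.
\end{itemize}
With this change, $\tr$ is given by definition \ref{red}.

\begin{remark}\label{restr}
Many calculi admit only some instances of their rules, for example
those with at most one formula on the right of each component. Their
derivations are also derivations of the calculus that admits all
instances. Strong normalization of the latter thus implies that of the
restricted calculus.
\end{remark}

\subsection{The term calculus}

\subsubsection{The syntax}

A \emph{sort} is a pair made of a rank $n\in\mathbb{N}$ and a sign.
There are infinitely many \emph{names} $a,b,\dots$ of each sort.
\emph{Terms} $t,u$ and \emph{commands} $c,d$ are given by the grammar
below, where $m\geq0$ and $\vec a_i$ is a list of distinct names bound
in $c_i$.
$$t::=a\;\mid\;\mu a.c\;\mid\;k(\vec a_1.c_1,\dots,\vec a_m.c_m)
\qquad\qquad c::=\pr{t}{u}\;\mid\;r(c_1,\dots,c_m)$$

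Every term has a sort. The term $\mu a.c$ has the rank of $a$ and the
opposite sign. There is one symbol $k$ for each sort, and a term that
begins with it is a \emph{constructor term} of that sort. The
$\vec a_i.c_i$ are its \emph{bodies}. In $\pr{t}{u}$ the two terms
have opposite signs and the same rank, which is the rank of the pair.
We identify $\pr{t}{u}$ with $\pr{u}{t}$.

An \emph{expression} is a term or a command, up to a change of bound
names. Substitutions preserve sorts and avoid capture. A
\emph{renaming} is a substitution of names for names, not necessarily
injective.

\subsubsection{The reduction rules}

\begin{definition}
An \emph{$n$-pattern} is a command $P$ in which \emph{holes}
$h_i(\vec b)$ may be used as commands, such that:
\begin{itemize}
\item $P$ has no free name, not even as an argument of a hole;
\item each pair in $P$ has rank less than $n$ or has a name as one of
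its two terms.
\end{itemize}
Let $L=(\vec a_1.c_1,\dots,\vec a_m.c_m)$. Then $P[L]$ is obtained by
replacing each $h_i(\vec b)$ by $c_i[\vec a_i:=\vec b]$, the bound
names of $P$ being chosen fresh for $L$. It is defined when, for each
hole, $i\leq m$ and $\vec b$ has the length and the sorts of
$\vec a_i$.
\end{definition}

The two rules below may be applied anywhere in an expression.
\begin{itemize}
\item[($\mu$)] $\pr{\mu a.c}{u}\tr c[a:=u]$.
\item[($k$)] $\pr{t}{u}\tr P[L]$, where $t$ and $u$ are constructor
terms of rank $n$, $L$ lists their bodies (those of the positive term
first), and $P$ is any $n$-pattern for which $P[L]$ is defined.
\end{itemize}
Since pairs are unordered, $\pr{\mu a.c}{\mu b.d}$ can be reduced in
both directions.

\subsection{Some notations}

For each reduction, $\tr^+$ and $\tr^*$ mean at least one step and any
number of steps, and $\SN$ is the set of objects that start no
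infinite reduction. A \emph{root reduct} of a pair is the result of
applying ($\mu$) or ($k$) to the pair itself. The \emph{form} of a term
says whether it is a name, a $\mu$-term or a constructor term.

Write $p\succ q$ if $p\tr q$ or $q$ is an immediate subexpression of
$p$. An infinite $\succ$-chain contains infinitely many reduction
steps, and these can be performed inside its first element. So $\succ$
is well founded on $\SN$. For $p\in\SN$, let $|p|$ be the ordinal
height of $p$ for $\succ$. Thus $p\succ q$ implies $|p|>|q|$.

\section{Normalization for the term calculus}

We begin with two elementary lemmas.

\begin{lemma}\label{subst}
\begin{enumerate}
\item If $p\tr p'$, then $p[\sigma]\tr p'[\sigma]$ for every
substitution $\sigma$.
\item If $u\tr u'$, then $p[a:=u]\tr^*p[a:=u']$.
\item If $p\in\SN$ and $\rho$ is a renaming, then $p[\rho]\in\SN$.
\end{enumerate}
\end{lemma}

\begin{proof}
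A pattern has no free name, so $P[L][\sigma]=P[L[\sigma]]$. Items 1
and 2 then follow by induction on $p$. A renaming does not change the
form of a term, so it creates no redex. Hence every one-step reduct of
$p[\rho]$ is $p'[\rho]$ for some $p'$ with $p\tr p'$. This gives 3.
\end{proof}

\begin{lemma}\label{root}
If $t,u\in\SN$ and all the root reducts of $\pr{t}{u}$ are in $\SN$,
then $\pr{t}{u}\in\SN$. In particular, $t\in\SN$ implies
$\pr{t}{a}\in\SN$.
\end{lemma}

\begin{proof}
An infinite reduction of $\pr{t}{u}$ has a first step at the root, say
$\pr{t'}{u'}\tr e'$ with $t\tr^*t'$ and $u\tr^*u'$. A term is never a
redex, so $t'$ and $u'$ come from $t$ and $u$ by reducing their
immediate subexpressions. The same rule therefore applies to
$\pr{t}{u}$. By lemma \ref{subst}, its result $e$ satisfies
$e\tr^*e'$, which contradicts $e\in\SN$. Finally, $\pr{t}{a}$ has a
root reduct only if $t=\mu b.c$, and this reduct is a renaming of $c$.
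\end{proof}

\subsection{The reduction on trees is strongly normalizing}

Suppose that $\mu b.d$ is substituted for $a$ in $\pr{t}{a}$. After a
$\mu$-step, $d$ is on the outside and $t$ is substituted into it. But
$t$ may contain $a$, so it brings new copies of $\mu b.d$ with it. We
describe this exchange by a tree. The label of a node stands for the
height of an expression before substitution, and its children stand
for the terms substituted into it.

\begin{definition}
A \emph{tree} is a finite object $\alpha[\Gamma]$, where $\alpha$ is an
ordinal and $\Gamma$ is a finite multiset of trees. The following
rules apply at the root only.
\begin{itemize}
\item[(t1)] $\alpha[\Gamma]\tr\alpha'[\Gamma]$ if $\alpha'<\alpha$.
\item[(t2)] $\alpha[\Gamma]\tr S$ if $S\in\Gamma$.
\item[(t3)] $\alpha[\Gamma]\tr\beta'[\Delta,\alpha'[\Gamma]]$ if
$\beta[\Delta]\in\Gamma$, $\alpha'<\alpha$ and $\beta'<\beta$.
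\end{itemize}
Let $\gamma$ be an ordinal and $Q$ a tree. A
\emph{$(\gamma,Q)$-graft} of $T$ is obtained by choosing some nodes of
$T$ whose labels are at most $\gamma$, and giving each of them $Q$ as
one more child.
\end{definition}

\begin{lemma}\label{graft}
If $T$ and $Q=\beta[\Delta]$ are in $\SN$, then every
$(\gamma,Q)$-graft of $T$ is in $\SN$.
\end{lemma}

\begin{proof}
The main induction is on $\max(\gamma,\beta)$. For fixed $\gamma$ and
$Q$, we use a side induction on $T$ along $\tr$. Let
$T=\alpha[\Gamma]$ and let $T'=\alpha[\Gamma']$ be the graft. Each
member of $\Gamma'$ is either a graft of a member of $\Gamma$ or a copy
of $Q$ added at the root. We show that every one-step reduct of $T'$
is in $\SN$.
\begin{itemize}
\item Rule (t1). The reduct $\alpha'[\Gamma']$ is a graft of
$\alpha'[\Gamma]$, which is a reduct of $T$. The side hypothesis
applies.
\item Rule (t2). The reduct is $Q$, or it is a graft of a member of
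$\Gamma$ and the side hypothesis applies.
\item Rule (t3), with a graft $\delta[\Theta']$ of some
$\delta[\Theta]\in\Gamma$. The reduct
$\delta'[\Theta',\alpha'[\Gamma']]$ is a graft of
$\delta'[\Theta,\alpha'[\Gamma]]$, because labels have only been
lowered. The latter tree is a reduct of $T$, and the side hypothesis
applies.
\item Rule (t3), with the copy of $Q$ added at the root. Then
$\alpha\leq\gamma$ and the reduct is $\beta'[\Delta,Q']$, where
$Q'=\alpha'[\Gamma']$. By the first case, $Q'\in\SN$. The tree
$\beta'[\Delta]$ is in $\SN$, being a reduct of $Q$. Now
$\beta'[\Delta,Q']$ is a $(\beta',Q')$-graft of $\beta'[\Delta]$, and
$\max(\beta',\alpha')<\max(\gamma,\beta)$. The main hypothesis
applies.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{trees}
Every tree is in $\SN$.
\end{theorem}

\begin{proof}
By induction on the number of nodes. Only (t1) applies to a tree with
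one node. Any other tree can be written $\alpha[\Gamma,Q]$. It is an
$(\alpha,Q)$-graft of $\alpha[\Gamma]$, and lemma \ref{graft} applies.
\end{proof}

\subsection{The term calculus is strongly normalizing}

Let $H(n)$ be the following statement: every pair of rank $n$ whose
two terms are in $\SN$ is in $\SN$. We prove it by induction on $n$.
The induction hypothesis takes care of rule ($k$), and theorem
\ref{trees} takes care of rule ($\mu$).

\begin{lemma}\label{princ}
Assume $H(m)$ for all $m<n$. If $t,u\in\SN$ are constructor terms of
rank $n$ and opposite signs, then $\pr{t}{u}\in\SN$.
\end{lemma}

\begin{proof}
By lemma \ref{root} it suffices to treat a root reduct $P[L]$. We show
by induction that every subexpression of $P$ is in $\SN$ once its
holes are filled. A hole becomes a renaming of a subexpression of $t$
or $u$, and lemma \ref{subst} applies. A name is normal. An expression
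that begins with $\mu$, $k$ or $r$ is in $\SN$ when its immediate
subexpressions are. For a pair of rank $m<n$ we use $H(m)$, and for a
pair with a name we use lemma \ref{root}.
\end{proof}

\begin{definition}
Fix a rank $n$. Closures are defined inductively, for both signs
$\varepsilon$ together. An \emph{$\varepsilon$-closure} is a pair
$C=(p,\sigma)$ such that:
\begin{itemize}
\item $p$ is an expression in $\SN$;
\item $\sigma$ is a function defined on a finite set of names of sort
$(n,\varepsilon)$;
\item each $\sigma(a)$ is a $(-\varepsilon)$-closure whose first
component is a term of sort $(n,\varepsilon)$.
\end{itemize}
If $\dom(\sigma)=\{a_1,\dots,a_j\}$, the \emph{value} and the
\emph{tree} of $C$ are
\begin{align*}
\val(C)&=p[a_1:=\val(\sigma(a_1)),\dots,a_j:=\val(\sigma(a_j))],\\
T(C)&=|p|\,[\,T(\sigma(a_1)),\dots,T(\sigma(a_j))\,].
\end{align*}
\end{definition}

\begin{lemma}\label{clos}
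Assume $H(m)$ for all $m<n$. Then $\val(C)\in\SN$ for every closure
$C$ of rank $n$.
\end{lemma}

\begin{proof}
By induction on $T(C)$ along $\tr$, which is possible by theorem
\ref{trees}. Let $C=(p,\sigma)$ be an $\varepsilon$-closure. Write
$e^\circ$ for the result of applying to $e$ the substitution that
defines $\val(C)$. All bound names are chosen fresh. If $p\succ e$,
then $T(C)\tr T(e,\sigma)$ by (t1). Hence
\begin{equation}\label{ih}
p\succ e\quad\text{implies}\quad e^\circ\in\SN.
\end{equation}

If $p$ is a name outside $\dom(\sigma)$, then $p^\circ$ is normal. If
$p\in\dom(\sigma)$, we use (t2) and the induction hypothesis. If $p$
begins with $\mu$, $k$ or $r$, we apply (\ref{ih}) to its immediate
subexpressions.

There remains $p=\pr{t}{u}$. By (\ref{ih}), $t^\circ$ and $u^\circ$ are
in $\SN$. By lemma \ref{root}, we only have to examine the root
reducts of $\pr{t^\circ}{u^\circ}$.

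Suppose that neither $t$ nor $u$ is a name of $\dom(\sigma)$. Then
$t^\circ$ and $u^\circ$ have the forms of $t$ and $u$. Each root reduct
is therefore $e^\circ$ for a root reduct $e$ of $p$, and (\ref{ih})
applies.

Otherwise, say that $u=a\in\dom(\sigma)$, and let
$\sigma(a)=(q,\tau)$. The term $t$ has sign $-\varepsilon$, so it is
not in $\dom(\sigma)$, and $t^\circ$ has the form of $t$. The term $q$
has sign $\varepsilon$, so it is not in $\dom(\tau)$, and
$u^\circ=\val(q,\tau)$ has the form of $q$. A root reduct can thus
arise in three ways.
\begin{itemize}
\item $t=\mu b.c$, and the reduct is
$c^\circ[b:=u^\circ]=(c[b:=a])^\circ$. Since $p\tr c[b:=a]$, we
conclude by (\ref{ih}).
\item $q=\mu b.d$, and the reduct is $\val(d,\tau)[b:=t^\circ]$. Extend
$\tau$ to $\tau'$ by $\tau'(b)=(t,\sigma)$. Both $b$ and $t$ have sort
$(n,-\varepsilon)$, so $(d,\tau')$ is a $(-\varepsilon)$-closure. Its
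value is the reduct. Since $|d|<|q|$ and $|t|<|p|$, we have
$T(C)\tr T(d,\tau')$ by (t3), and the induction hypothesis applies.
\item $t^\circ$ and $u^\circ$ are constructor terms. Their rank is $n$,
and lemma \ref{princ} applies.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{terms}
Every expression is in $\SN$.
\end{theorem}

\begin{proof}
We first prove $H(n)$ by induction on $n$. Let $t,u\in\SN$ have rank
$n$ and opposite signs, and let $a$ be a fresh name of the sort of
$u$. By lemma \ref{root}, $\pr{t}{a}\in\SN$. So
$(\pr{t}{a},\,a\mapsto(u,\emptyset))$ is a closure. Its value is
$\pr{t}{u}$, which is in $\SN$ by lemma \ref{clos}. The theorem follows
by induction on the expression, using $H(n)$ for pairs.
\end{proof}

\begin{remark}
The proof is unchanged if ($k$) is limited to a given set of patterns.
If this set is finite, the reduction is finitely branching and all
heights and labels are integers. Membership in $\SN$ then means that
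the lengths of the reductions are bounded, and every induction above
is an induction in first order arithmetic.
\end{remark}

\section{Normalization for display and hypersequent calculi}

\subsection{The reduction of derivations can be simulated}

We treat both kinds of calculi together, and ``sequent'' also means
``hypersequent''. A command records how the occurrences of formulas
are connected and forgets the shape of the sequents. A derivation is
represented by several commands, because a ready premise may be
written with or without a $\mu$. This spares us an $\eta$-rule.

A \emph{naming} of a sequent gives to each occurrence of a formula a
name of the same rank and sign. Several occurrences may have the same
name. A naming $\nu$ of the conclusion of an inference induces a
naming $\nu_i$ of its $i$-th premise: an occurrence takes the name of
its successor, and auxiliary formulas and cut formulas take distinct
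fresh names.

\begin{definition}\label{rep}
Let $\cF$ be a derivation with immediate subderivations
$\cF_1,\dots,\cF_m$, and let $\nu$ be a naming of its conclusion. The
set $\Rep(\cF,\nu)$ contains the following commands, where $c_i$ ranges
over $\Rep(\cF_i,\nu_i)$.
\begin{itemize}
\item For an axiom whose formulas are named $a$ and $b$: $\pr{a}{b}$.
\item For a structural inference: $c_1$ if $m=1$, and
$r(c_1,\dots,c_m)$ otherwise.
\item For a logical inference whose principal formula is named $a$:
$\pr{w}{a}$, where $w=k(\vec a_1.c_1,\dots,\vec a_m.c_m)$ and
$\vec a_i$ names the auxiliary formulas of the $i$-th premise. We call
$w$ a \emph{head} of the inference.
\item For a cut: $\pr{t_1}{t_2}$, where $t_i$ is a \emph{term for}
$\cF_i$. This means that $t_i=\mu a_i.c_i$, where $a_i$ names the cut
formula, or that $\cF_i$ is ready and $t_i$ is a head of its last
inference.
\end{itemize}
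\end{definition}

By induction on $\cF$, this set is not empty, the free names of its
members are in the range of $\nu$, and a renaming $\rho$ sends it into
$\Rep(\cF,\rho\circ\nu)$. A head depends only on the names of the
occurrences that are not principal.

\begin{lemma}\label{param}
Consider a cut between $\cD$ and $\cE$, a naming $\nu$ of its
conclusion, a term $\mu a.c$ for $\cD$ and a term $t$ for $\cE$. Then
$c[a:=t]\tr^*c'$ for some $c'\in\Rep(\cD\{\cE\},\nu)$.
\end{lemma}

\begin{proof}
In the namings induced on $\cD$, the occurrences named $a$ are exactly
the marked ones. For a subderivation $\cF$ of $\cD$, name the
conclusion of $\cF\{\cE\}$ as follows: unmarked occurrences keep their
names, and occurrences that come from the conclusion of $\cE$ are
named as they are there. With these namings, we prove two statements
by induction on $\cF$.
\begin{itemize}
\item[(a)] If $d$ represents $\cF$, then $d[a:=t]$ reduces to a command
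that represents $\cF\{\cE\}$.
\item[(b)] If $\cF$ ends with a logical inference with head $w$, then
$w[a:=t]$ reduces to a head of the corresponding inference of
$\cF\{\cE\}$.
\end{itemize}
Here zero steps are allowed. Statement (b) follows from (a) for the
$\cF_i$. For (a), the external inferences inserted in the hypersequent
case can be ignored: they have one premise, and the copies of $H$ that
they merge have the same names.
\begin{itemize}
\item $\cF$ is an axiom with no marked occurrence. Then $d$ is
unchanged.
\item $\cF$ is an axiom with a marked occurrence. Then
$d[a:=t]=\pr{b}{t}$, where $b$ names the other occurrence. If $t$ is a
head, this pair represents $\cE$ with its cut formula named $b$. If
$t=\mu b'.e$, the pair reduces to $e[b':=b]$, which does so.
\item $\cF$ ends with a logical inference whose principal formula is
marked. Then $d[a:=t]=\pr{w[a:=t]}{t}$. By (b), it reduces to a command
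that represents the new cut.
\item $\cF$ ends with any other logical inference, or with a
structural one. We use (b), or (a) for the $\cF_i$.
\item $\cF$ ends with a cut. For a premise written with a $\mu$, we use
(a). If $\cF_i$ is written as a head, its principal formula is the cut
formula of this cut. That occurrence has no successor, so it is not
marked. Hence $\cF_i\{\cE\}$ is still ready, and we use (b).
\end{itemize}
The lemma is (a) for $\cF=\cD$.
\end{proof}

\begin{lemma}\label{simul}
If $\cF\tr\cF'$ and $c\in\Rep(\cF,\nu)$, then $c\tr^+c'$ for some
$c'\in\Rep(\cF',\nu)$.
\end{lemma}

\begin{proof}
Assume first that the reduced cut is the last inference of $\cF$, and
let $c=\pr{t_1}{t_2}$. In a left step the left premise is not ready, so
$t_1$ is a $\mu$-term. We apply ($\mu$) and then lemma \ref{param}. A
right step is symmetric.

Consider a principal step on a formula of rank $n$. Each $t_i$ is
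either a head $w_i$, or $\mu a_i.\pr{w_i}{a_i}$ with $a_i$ not free in
$w_i$. So $c$ reduces to $\pr{w_1}{w_2}$ in at most two steps. Let $L$
be the list of the bodies of $w_1$ and $w_2$. There is one for each
premise of the two logical rules.

Apply the clauses of definition \ref{rep} to the scheme itself. Its
variables receive no name, all its cuts are written with $\mu$, and a
use of the $i$-th hypothesis is written $h_i(\vec b)$, where $\vec b$
names the formulas of that hypothesis. Call the result $P$. The
conclusion of the scheme contains no formula, so $P$ has no free name.
Its pairs come from axioms and logical inferences, where one term is a
name, or from cuts, whose rank is less than $n$. Thus $P$ is an
$n$-pattern and $\pr{w_1}{w_2}\tr P[L]$.

In the scheme, an occurrence of a variable is never auxiliary and
never cut. So it descends to the conclusion, where that variable
occurs only once, by (R1). It follows that, in $\cF'$, a formula of a
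hypothesis that lies inside the instance of a variable gets the name
it had in $\cF$. The other formulas of the hypothesis get the names
$\vec b$ in place of $\vec a_i$. Hence $P[L]\in\Rep(\cF',\nu)$.

The general case follows by induction on the depth of the reduced cut.
A step inside a ready premise takes place strictly above its last
inference. So this premise stays ready, and a head reduces to a head.
\end{proof}

\subsection{Cut elimination is strongly normalizing}

The usual principal reductions are schemes. For display calculi there
is nothing to check, since C8 provides them.

\begin{lemma}\label{exist}
In a proper display calculus, any two logical rules that have the same
principal formula with opposite signs have a scheme.
\end{lemma}

\begin{proof}
Let $A$ be the principal formula. Replace the variables of the two
rules by distinct atoms that do not occur in $A$, and call these atoms
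new. Let $\cF$ be the derivation given by C8 for these inferences. By
(R1) and (R2), going up from the conclusion, every formula of $\cF$ is
a new atom or a subformula of $A$. So a new atom is never principal,
auxiliary or cut.

Each occurrence of a new atom $p$ is therefore an ancestor of the only
occurrence of $p$ in the conclusion. All of them have the same sign,
so $\cF$ does not use the axiom $p\vdash p$. Thus, in each inference of
$\cF$, new atoms lie only inside instances of variables. Putting the
original variables back in their place gives a scheme.
\end{proof}

\begin{theorem}\label{main}
In every display calculus and in every hypersequent calculus, the
reduction $\tr$ on derivations is strongly normalizing.
\end{theorem}

\begin{proof}
Given an infinite reduction from $\cF$, choose a naming $\nu$ and a
command $c\in\Rep(\cF,\nu)$. Lemma \ref{simul} gives an infinite
reduction from $c$, contrary to theorem \ref{terms}.
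\end{proof}

\begin{corollary}
In a proper display calculus, every maximal reduction is finite and
ends with a cut-free derivation of the same sequent. This also holds
in a hypersequent calculus in which any two logical rules that have
the same principal formula with opposite signs have a scheme.
\end{corollary}

\begin{proof}
Some step applies to every cut, by lemma \ref{exist} or by hypothesis.
Use theorem \ref{main}.
\end{proof}

\section{Remarks and future work}

\subsection{Why are schemes needed?}

Call \emph{loose step} the replacement of a cut between two ready
premises by \emph{any} derivation as in C8. Unlike the instance of a
scheme, such a derivation may introduce a formula of the context
again. We show that this is enough to lose termination.

We work in Belnap's calculus for classical logic. We need the monotone
comma, the antitone $*$, the display postulates (reversible structural
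rules that can make any substructure a whole side of the sequent),
associativity, commutativity, weakening, contraction, the axiom
$p\vdash p$ and the rules
$$\frac{X\vdash *A}{X\vdash\neg A}\qquad\qquad
\frac{*A\vdash Y}{\neg A\vdash Y}.$$
The usual scheme turns their premises into $*Y\vdash A$ and
$A\vdash *X$, cuts them, and returns to $X\vdash Y$. Let $B=\neg p$.

Let $o$ be an occurrence of $B$ in a sequent $S$. The \emph{detour at
$o$} is a cut-free derivation of $S$ from $S$. If $o$ has sign $-$, it
displays $o$, passes through the sequents
$$Z\vdash B\qquad Z\vdash B,*p\qquad *B,Z\vdash *p\qquad
*B,Z\vdash B\qquad Z\vdash B,B\qquad Z\vdash B$$
and undoes the display. The case of sign $+$ is symmetric. The detour
has one logical inference. Its principal formula is an ancestor of
$o$, and its conclusion contains an ancestor of every occurrence of a
formula in $S$.

\begin{definition}
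A \emph{knot} in a derivation consists of three cuts
$\kappa,\kappa_1,\kappa_2$ on $B$ and four logical inferences
$\lambda_{ij}$, for $i,j\in\{1,2\}$, such that:
\begin{enumerate}
\item $\kappa_i$ lies in the derivation of the $i$-th premise of
$\kappa$, and $\lambda_{ij}$ lies in the derivation of the $j$-th
premise of $\kappa_i$;
\item the principal formula of $\lambda_{ij}$ is an ancestor of the cut
formula of $\kappa$;
\item the conclusion of $\lambda_{ij}$ contains an ancestor of the cut
formula of $\kappa_i$.
\end{enumerate}
\end{definition}

Successors are unique and a cut formula has none. So the occurrence in
item 3 is not an ancestor of the cut formula of $\kappa$.

\begin{lemma}\label{start}
Some derivation with exactly three cuts contains a knot.
\end{lemma}

\begin{proof}
From $X\vdash Y,B$ and $B,X\vdash Y$ we can derive $X\vdash Y$ with one
cut: display $B$ in both, cut, rearrange the result into
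$X,X\vdash Y,Y$ and contract. Use this once to derive $p\vdash p$, and
once more for each of the two premises. Each of the four remaining
sequents follows from $p\vdash p$ by weakening. It contains one
occurrence of $B$ for the lower cut and one for the upper cut. Insert
there a detour at the first of these occurrences.
\end{proof}

\begin{lemma}\label{round}
A derivation that contains a knot can be transformed, by three
parametric steps and four loose steps, into a derivation that contains
a knot.
\end{lemma}

\begin{proof}
Let $\cD$ and $\cE$ derive the premises of $\kappa$. In each of them
the cut formula has an ancestor strictly above the conclusion, so
neither is ready.

Apply the left step to $\kappa$. It crosses $\kappa_1$, for which we
keep the same name. The inference $\lambda_{1j}$ now has a conclusion
$X_j\vdash B$ and is followed by a cut $\theta_j$ with a copy of $\cE$.
This cut lies above the $j$-th premise of $\kappa_1$. By item 3, $X_j$
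contains an ancestor $o_j$ of the cut formula of $\kappa_1$.

Apply the right step to $\theta_1$ and to $\theta_2$. The step at
$\theta_j$ crosses a copy $\kappa_2^j$ of $\kappa_2$. Above the $l$-th
premise of $\kappa_2^j$, it creates a cut $\pi_{jl}$ between copies of
$\lambda_{1j}$ and $\lambda_{2l}$. Both premises of $\pi_{jl}$ are
ready. Write its conclusion as $X_j\vdash Y_{jl}$. We note two facts.
\begin{itemize}
\item This copy of $X_j$ descends along the path that the principal
formula of $\lambda_{2l}$ followed in $\cE$. So its copy of $o_j$ is an
ancestor of the cut formula of $\kappa_1$.
\item By item 3, $Y_{jl}$ contains an ancestor of the cut formula of
$\kappa_2^j$.
\end{itemize}

The four cuts $\pi_{jl}$ end disjoint subderivations. Replace each of
them by the instance of the usual scheme, followed by the detour at
the copy of $o_j$. These are loose steps. By the two facts above, the
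cuts $\kappa_1,\kappa_2^1,\kappa_2^2$ and the logical inferences of the
four detours form a knot.
\end{proof}

\begin{theorem}\label{loop}
In the display calculus for classical propositional logic, some
derivation with three cuts has an infinite sequence of parametric and
loose steps.
\end{theorem}

\begin{proof}
Start from lemma \ref{start} and iterate lemma \ref{round}.
\end{proof}

The infinite reduction needs both liberties. Loose steps terminate when
cuts do not cross \cite{DG}, and crossing terminates when principal
steps follow schemes (theorem \ref{main}).

\begin{remark}\label{two}
Theorem \ref{main} also needs logical rules to have only one principal
formula. Suppose that $\cE$ ends with a logical inference whose
conclusion is $A\vdash A'$, with both formulas principal. A left step
turns $\mathit{cut}(\mathit{cut}(\cD,\cE),\cF)$ into
$\mathit{cut}(\cD,\mathit{cut}(\cE,\cF))$, and a right step turns it
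back.
\end{remark}

\subsection{Future work}

Rules with several principal formulas are common outside display
logic, an example being the sequent rule for the modal logic K. It
would be useful to find the weakest restriction on crossing that gives
termination for them. Our proof also ignores the shape of the
structural rules, and we do not know how the length of the longest
reduction depends on it.

\end{document}
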